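\documentclass[11pt,english]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm, mathrsfs}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\cE{\mathcal{E}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\sH{\mathscr{H}}
\newcommand\PP{\mathbb{P}}

\begin{document}
\title[Counting components of the ramification locus]{Counting the components of the ramification locus of a morphism of Berkovich curves by lifting arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
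Let $f$ be a finite morphism of finitely triangulated quasi-smooth Berkovich curves. Bojkovi\'c and Poineau bounded the number of connected components of its ramification locus by means of the topological genus, the boundary and the open ends of the source. We give a short topological proof of their theorem, based on the degree formula. It needs neither a simultaneous semistable reduction nor any study of morphisms of discs and annuli.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finite morphism of Berkovich curves $f:W\to V$ usually ramifies at infinitely many points. Already the map $z\mapsto z^2$ ramifies along the whole segment from $0$ to $\infty$. Where one counts ramified points on a Riemann surface, one is therefore led to count the connected components of the ramification locus $\cR_f$.

The first such count is due to Faber \cite[Theorem A]{XF}. For a rational function, he showed that each component contains at least two critical points, counted with weights, and deduced that there are at most $\deg(f)-1$ components. Bojkovi\'c and Poineau then treated all curves that admit a finite triangulation. Their main theorem \cite[Theorem 3.8]{BP} bounds the number of components in terms of the topological genus $g_t(W)$, the boundary and the open ends of a non-projective curve $W$. For connected projective curves, they derive from it the bound $\deg(f)+g_t(W)-1$ \cite[Theorem 3.12]{BP}.

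Their proof is the only one that we know of in this generality. It starts from compatible skeleta of $W$ and $V$, that is, from a simultaneous semistable reduction of $f$ (see \cite{ABBR,CTT}). The ramification of morphisms of discs and annuli is described with valuation polygons. The general case follows by induction on the size of a triangulation: both curves are cut into pieces, and the invariants of the pieces are added up through a Borel--Moore Euler characteristic.

\smallskip

In this note we prove the same theorems without any of these steps. The idea is as follows. Walk in $V$ from a point $v$ until you first reach the image of a given component of $\cR_f$. Just before you arrive, the nearby sheets of $f$ are distinct, and on arrival at least two of them merge. Going back along these two sheets gives two different routes from the component to the fibre $f^{-1}(v)$. So each component either joins two parts of the fibre that were not yet joined, or closes a new loop in $W$. The former happens at most $\#f^{-1}(v)-1$ times and the latter at most $g_t(W)$ times.

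This yields a single inequality, Proposition \ref{prop:count}. Both the main theorem of \cite{BP} (Theorem \ref{thm:main} below) and its projective version (Theorem \ref{thm:projective}) follow directly from it, with no distinction between tame, wild and inseparable morphisms. The idea of counting with an Euler characteristic is already in \cite{BP}, and building a graph by successive arcs is the ear decomposition of graph theory, which goes back to Whitney \cite{Whi}.

\smallskip

Section \ref{sec:prelim} fixes the notation, which is that of \cite{BP}, and lists the foundational facts that we use. Section \ref{sec:main} contains the argument, whose core is Lemma \ref{lem:ear}. No result of \cite{BP} or \cite{XF} is used.

\section{Graphs, finite curves and finite morphisms}\label{sec:prelim}

\subsection{Topological graphs}

By a \emph{graph} we mean a space homeomorphic to a finite CW complex of dimension at most one. It is compact, but need not be connected. Its Euler characteristic is $\chi(G)=\#\pi_0(G)-b_1(G)$. Adding to $G$ an arc that meets it exactly in one endpoint leaves $\chi$ unchanged. Adding an arc that meets it exactly in its two endpoints lowers $\chi$ by one.

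We also need the following classical fact, known as the \v{S}ura-Bura theorem \cite[Chapter II, \S4.4]{Bou}.
\begin{itemize}
\item[(T)] In a locally compact Hausdorff space, a compact connected component has a basis of neighborhoods that are compact and open.
\end{itemize}

\subsection{Finite $k$-analytic curves}

As in \cite{BP}, the field $k$ is algebraically closed and complete for a nontrivial non-archimedean absolute value. Its characteristic is arbitrary. A \emph{curve} is a separated quasi-smooth $k$-analytic curve, not necessarily strict. It is Hausdorff, locally compact and locally connected, and its connected open subsets are arcwise connected \cite[Section 3.2]{Ber90}. We write $\partial(X)$ for the boundary of a curve $X$ in the sense of Berkovich, and say \emph{frontier} for the topological boundary of a subset. A compact curve with empty boundary is projective (see \cite[Section 3.4]{Ber90} or \cite[Corollaire 6.1.4]{Duc}).

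\begin{definition}
A curve $X$ with finitely many connected components is \emph{finite} if it has a finite \emph{triangulation}, that is, a finite set $\cT$ of points of type 2 or 3 such that every component of $X\setminus\cT$ is an open disc or an open annulus. Punctured discs count as annuli. The \emph{topological genus} $g_t(X)$ is the first Betti number of $X$.
\end{definition}

Let us recall the shape of a connected finite curve $X$ (see \cite[Chapter 4]{Ber90} and \cite{Duc}). We may take $\cT$ nonempty. It contains $\partial(X)$, which is therefore finite. The \emph{skeleton} $\Gamma$ is the union of $\cT$ and the skeleta of the annuli of $X\setminus\cT$. Each component $D$ of $X\setminus\Gamma$ is an open disc whose frontier is a single point of $\Gamma$ and whose closure is uniquely arcwise connected. Collapsing each $D$ to this point gives a proper map $\rho:X\to\Gamma$, which is a deformation retraction.

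The skeleton consists of a graph and finitely many disjoint open rays, one for each \emph{open end} of $X$. The set of open ends is denoted by $\cE^0(X)$ and its cardinality by $e^0(X)$. For a point $t$ on the ray of an end $w$, let $A_w(t)$ be the preimage under $\rho$ of the part of the ray strictly beyond $t$. It is an open annulus with frontier $\{t\}$. A given compact set misses $A_w(t)$ when $t$ is far enough along the ray. Since $\rho$ is proper, the set $X\setminus\bigcup_w A_w(t_w)$ is compact for any choice of the points $t_w$.

\begin{lemma}\label{lem:euler}
Every nonempty graph $G$ contained in a connected finite curve $X$ satisfies $\chi(G)\ge 1-g_t(X)$.
\end{lemma}
\begin{proof}
A circle stays connected when a point is removed. So a circle meeting a component $D$ of $X\setminus\Gamma$ would lie in the closure of $D$, which is impossible. The union of the circles in $G$ is thus a subgraph of $\Gamma$. It has the same first Betti number as $G$, whence $b_1(G)\le b_1(\Gamma)=g_t(X)$.
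\end{proof}

\subsection{Multiplicities and ramification locus}

Let $f:W\to V$ be a finite morphism of curves.

\begin{definition}
The \emph{multiplicity} $\mu_f(x)$ is the ramification index of $f$ at $x$ if $x$ has type 1, and $[\sH(x):\sH(f(x))]$ otherwise. The \emph{ramification locus} is $\cR_f=\{x\in W\mid\mu_f(x)>1\}$. It has $r_f(W)$ connected components, of which $r'_f(W)$ are relatively compact in $W$.

For $x\in W$, set $\delta_m(x)=1$ if $x\in\cR_f$, and $\delta_m(x)=0$ otherwise. If $W$ is finite and $w\in\cE^0(W)$, set $\delta_m(w)=0$ if $f$ maps some $A_w(t)$ isomorphically onto its image, and $\delta_m(w)=1$ otherwise.
\end{definition}

We use only three properties of finite morphisms. For the last two, see \cite[Section 2.5]{Ber90} and \cite[Proposition 1.5.5 and Section 6.3]{Ber93}.
\begin{itemize}
\item[(F1)] The map $f$ is closed and has finite fibres. In particular, preimages of compact sets are compact.
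\item[(F2)] We have $\partial(W)=f^{-1}(\partial(V))$.
\item[(F3)] If $V$ is connected, then $\sum_{x\in f^{-1}(y)}\mu_f(x)=\deg(f)$ for all $y\in V$.
\end{itemize}
If $N\subset V$ is open and connected and $U$ is a nonempty open and closed subset of $f^{-1}(N)$, then $U\to N$ is again finite. Hence (F3) applies to it, and in particular it is surjective. The next lemma is a standard consequence.

\begin{lemma}\label{lem:local}
Each $x\in W$ has arbitrarily small open neighborhoods $U$ such that $f(U)$ is open, $U\to f(U)$ is finite of degree $\mu_f(x)$, and $x$ is the only point of $U$ above $f(x)$. In particular, $\cR_f$ is closed and $f$ is a local homeomorphism outside $\cR_f$.
\end{lemma}
\begin{proof}
Choose disjoint open sets $O$ and $O'$, where $O$ is a small neighborhood of $x$ and $O'$ contains the rest of its fibre. Since $f$ is closed, $f(x)$ has a connected open neighborhood $N$ with $f^{-1}(N)\subset O\cup O'$. Take $U=O\cap f^{-1}(N)$ and apply (F3) to $U\to N$. If $\mu_f(x)=1$, then all points of $U$ have multiplicity one and $U\to N$ is a closed continuous bijection.
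\end{proof}

Since $\cR_f$ is closed, it is locally compact, and $r'_f(W)$ is the number of its compact components.

\section{Counting the components of the ramification locus}\label{sec:main}

\subsection{Lifting arcs}

We do not know in advance that the components of $\cR_f$ are isolated from each other, so we work with compact open subsets of $\cR_f$.

\begin{lemma}\label{lem:ear}
Let $f:W\to V$ be a finite morphism of connected curves. Let $G\subset W$ be a graph containing a fibre $f^{-1}(v)$, and let $Z$ be a nonempty compact open subset of $\cR_f$ disjoint from $G$. Then $G$ is contained in a graph $G'\subset W$ that meets $Z$ in exactly one point and satisfies $\chi(G')=\chi(G)-1$.
\end{lemma}
\begin{proof}
The compact set $f(Z)$ does not contain $v$. Let $\Omega$ be the connected component of $v$ in $V\setminus f(Z)$. Take an arc from $v$ to $f(Z)$, stop it at its first point $y$ in $f(Z)$, and choose $x\in Z$ above $y$. As $Z$ is open in $\cR_f$, there is a neighborhood $U$ of $x$ as in Lemma \ref{lem:local} with $U\cap\cR_f\subset Z$. Let $J=[a,y)$ be a nonempty final piece of the arc contained in $f(U)$. Note that $J\subset\Omega$.

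No point of $U$ above $J$ is ramified, since $J$ misses $f(Z)$. Hence $U\cap f^{-1}(J)\to J$ is a local homeomorphism of Hausdorff spaces with exactly $\mu_f(x)\ge2$ points in each fibre. It is therefore a covering, and a trivial one because $J$ is an interval. Every sheet tends to $x$ as we approach $y$, because $U\to f(U)$ is closed and $x$ is the only point of $U$ above $y$. Two of the sheets thus give arcs $I_1$ and $I_2$ starting at $x$, with
\[
I_1\cap I_2=\{x\}\qquad\text{and}\qquad I_j\setminus\{x\}\subset f^{-1}(\Omega).
\]

The component of $f^{-1}(\Omega)$ containing $I_j\setminus\{x\}$ maps onto $\Omega$, so it meets $f^{-1}(v)\subset G$. Inside this component, join the other endpoint of $I_j$ to $G$ by an arc $P_j$, possibly reduced to a point. Follow $I_j$ from $x$ until it first meets $P_j$, and then follow $P_j$. This gives an arc $\alpha_j$ from $x$ to $G$ that starts along $I_j$. It meets $Z$ only at $x$, since $f^{-1}(\Omega)$ misses $Z$.

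Add to $G$ the arc $\alpha_1$, stopped at its first point in $G$. This does not change $\chi$. Near $x$, the resulting graph coincides with $I_1$, so $\alpha_2$ leaves it at once. Add $\alpha_2$, stopped at its first return to that graph. This lowers $\chi$ by one and produces $G'$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $f:W\to V$ be a finite morphism of connected finite curves. Let $A\subset W$ be a subset that contains a fibre of $f$ and has at most $c$ path components. Then at most $g_t(W)+c-1$ compact components of $\cR_f$ are disjoint from $A$.
\end{proposition}
\begin{proof}
The fibre is finite and nonempty. In each path component of $A$ that meets it, connect its points by a tree, adding them one at a time by arcs stopped at first contact. We get a graph $G_0\subset A$ that contains the fibre, with $\chi(G_0)\le c$.

Take $r$ distinct compact components of $\cR_f$ disjoint from $A$. By (T), they lie in pairwise disjoint compact open subsets $Z_1,\dots,Z_r$ of $\cR_f$ that miss $G_0$. Apply Lemma \ref{lem:ear} to $G_0$ and $Z_1\cup\dots\cup Z_r$. The resulting graph $G_1$ meets only one of the $Z_i$, say $Z_1$. So the lemma applies again to $G_1$ and $Z_2\cup\dots\cup Z_r$, and so on. After $r$ steps, Lemma \ref{lem:euler} gives
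\[
1-g_t(W)\le\chi(G_r)=\chi(G_0)-r\le c-r.\qedhere
\]
\end{proof}

\subsection{Main results}

It only remains to choose the set $A$.

\begin{theorem}[{\cite[Theorem 3.8]{BP}}]\label{thm:main}
Let $f:W\to V$ be a finite morphism of finite curves, none of whose connected components is projective. Then
\[
r'_f(W)\le\#\partial(W)+e^0(W)+g_t(W)-\#\pi_0(W)+\sum_{w\in\partial(W)}\delta_m(w)
\]
and
\begin{align*}
r_f(W)\le{}&\#\partial(W)+e^0(W)+g_t(W)-\#\pi_0(W)\\
&+\sum_{w\in\partial(W)}\delta_m(w)+\sum_{w\in\cE^0(W)}\delta_m(w).
\end{align*}
\end{theorem}
\begin{proof}
All terms are additive over the components of $W$, so we may take $W$ and $V$ connected. At most $\sum_{w\in\partial(W)}\delta_m(w)$ components of $\cR_f$ meet $\partial(W)$. Consider any finite number $r$ of compact components that do not. Choose annuli $A_w(t_w)$ that miss them, and set
\[
A=\partial(W)\cup\bigcup_{w\in\cE^0(W)}A_w(t_w).
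\]
This set has at most $\#\partial(W)+e^0(W)$ path components, and it contains a fibre. If $\partial(W)\ne\emptyset$, the latter follows from (F2). Otherwise $W$ is not compact, as it is not projective, whereas $W\setminus A$ is compact. By (F1), some point of $W$ then lies outside $f^{-1}(f(W\setminus A))$, and its fibre is contained in $A$. Proposition \ref{prop:count} gives $r\le\#\partial(W)+e^0(W)+g_t(W)-1$, which proves the first inequality.

Now let $C$ be a non-compact component of $\cR_f$. As it is closed, there is an end $w$ such that $C$ meets every $A_w(t)$. This forces $\delta_m(w)=1$. For all $t$ far enough along the ray, the connected set $C$ also meets the complement of $A_w(t)$, so it contains the frontier point $t$. Two distinct components therefore cannot have the same end $w$, and the second inequality follows.
\end{proof}

The cases $\partial(W)=\emptyset$ and $e^0(W)=0$ are the bounds for wide open and affinoid curves of \cite[Corollaries 3.10 and 3.11]{BP}. For projective curves, we take $A$ to be a fibre.

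\begin{theorem}[{\cite[Theorem 3.12]{BP}}]\label{thm:projective}
Let $f:W\to V$ be a finite morphism of smooth projective curves. In each connected component $C$ of $V$, choose a point $v_C$ of any type. Let $n(v_C)$ be the number of components of $\cR_f$ that meet $f^{-1}(v_C)$, and let $d_C$ be the degree of $f$ over $C$. Then
\begin{align*}
r_f(W)&\le g_t(W)-\#\pi_0(W)+\sum_{C\in\pi_0(V)}\bigl(\#f^{-1}(v_C)+n(v_C)\bigr)\\
&\le g_t(W)-\#\pi_0(W)+\sum_{C\in\pi_0(V)}d_C.
\end{align*}
\end{theorem}
\begin{proof}
By additivity, we may again take $W$ and $V$ connected. Write $v=v_V$. All components of $\cR_f$ are compact, so the first inequality is Proposition \ref{prop:count} for $A=f^{-1}(v)$. At least $n(v)$ points of this fibre have multiplicity two or more, so (F3) gives $\#f^{-1}(v)+n(v)\le\deg(f)$.
\end{proof}

\begin{corollary}[{\cite[Corollary 3.14]{BP}}]\label{cor:total}
If a finite morphism $f:W\to V$ of connected smooth projective curves has a fibre reduced to one point, then $r_f(W)\le g_t(W)+1$.
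\end{corollary}
\begin{proof}
For this fibre, $\#f^{-1}(v)+n(v)\le2$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:projective} uses projectivity only to know that all components are compact. It therefore shows that $r'_f(W)\le g_t(W)+\deg(f)-1$ for every finite morphism of connected finite curves.
\end{remark}

\begin{remark}
For $W=V=\PP^1_k$, Theorem \ref{thm:projective} gives Faber's bound $r_f(W)\le\deg(f)-1$, and Corollary \ref{cor:total} gives the connectedness statement of \cite[Theorem C]{XF}.
\end{remark}

\end{document}
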